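\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Moduli spaces of surfaces and barycentres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following results of Catanese on surfaces
$S=(C_1\times C_2)/G$ isogenous to a product.
\begin{itemize}
\item[1)] The fundamental group and the Euler number determine $S$ up to
diffeomorphism.
\item[2)] The moduli space of $S$ is irreducible, or is the disjoint union of two
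conjugate irreducible components.
\item[3)] The second case occurs in infinite series, whose moduli spaces are almost
all of general type and whose fundamental groups belong to no real surface.
\end{itemize}
The diffeomorphism is obtained by taking barycentres in the disc, and the deformation by
rescaling its Beltrami coefficients. Teichm\"uller spaces, the Nielsen realization
theorem and minimal realizations are not needed.
\end{abstract}

\maketitle

\section{Introduction}

By a surface we mean a compact connected complex manifold $X$ of dimension two. We write
$e(X)$ for its Euler number, $K_X\in H^2(X,\R)$ for its canonical class, and $\bar X$
for the conjugate surface, which has the same orientation and the opposite canonical
class.

Minimal surfaces of general type with given $\chi$ and $K^2$ have a quasi-projective
coarse moduli space (\cite{Gie}), on which conjugation acts. Two surfaces in one
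connected component are related by an orientation-preserving diffeomorphism which matches
their canonical classes. This fact is known as DEF $\Rightarrow$ DIFF. The converse was
suggested by Friedman and Morgan (\cite{FM}), and disproved by Manetti (\cite{Man}),
Kharlamov and Kulikov (\cite{KK}), and Catanese (\cite{Cat3}). The last of these papers
uses the following surfaces.

\begin{definition}
A surface is \emph{isogenous to a product} if it has the form $S=(C_1\times C_2)/G$,
where $C_1,C_2$ are curves of genera $g_1,g_2\geq2$ and $G$ is a finite group of
automorphisms acting freely. Elements of $G$ may exchange the factors. We denote by
$M^{\rm top}_S$, resp.\ $M^{\rm diff}_S$, the moduli space of the surfaces orientedly
homeomorphic, resp.\ orientedly diffeomorphic, to $S$.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{Cat3}, including the
part which is deduced there from \cite{Cat2}.

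\begin{theorem}[Catanese]\label{main}
Let $S$ be isogenous to a product.
\begin{itemize}
\item[1)] If a surface $X$ has $\pi_1(X)\cong\pi_1(S)$ and $e(X)=e(S)$, then $X$ is
diffeomorphic to $S$.
\item[2)] We have $M^{\rm top}_S=M^{\rm diff}_S$. Either this space is irreducible, or
it has exactly two connected components, which are irreducible and conjugate to each
other.
\item[3)] For every prime $p\geq7$ and every $q\geq2$, the second case occurs for a
surface with $e(S)=2p(p-5)(q-1)$. If $q\geq24$, both components of its moduli space are
of general type.
\end{itemize}
\end{theorem}

\begin{remark}
Orientations are taken into account in 2), as they are in the proof in \cite{Cat3}
(cf.\ \cite[Theorem 21]{BCP}). Remark \ref{four} shows that this is necessary.
\end{remark}

\begin{corollary}
Orientedly diffeomorphic surfaces need not be deformation equivalent, and
$M^{\rm top}_S$ need not have a real point.
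\end{corollary}

The other theorem in the introduction of \cite{Cat3} takes only a few more lines.

\begin{theorem}\label{real}
Let $S$ be one of the surfaces constructed for {\rm 3)}. A surface $X$ with
$\pi_1(X)\cong\pi_1(S)$ has no antiholomorphic automorphism. In particular it has no real
structure.
\end{theorem}

The known proof of 1) and 2) (\cite{Cat2}, \cite{Cat3}; see \cite[Theorem 135]{Cat4}
for a later account) first shows that $X$ is isogenous to a product. It then passes to the
unique minimal realizations of $S$ and $X$, distinguishes whether $G$ exchanges the
factors, and compares the topological types of the actions on the curves. It concludes with
the refined Nielsen realization theorem, which describes the fixed locus of a finite group
in Teichm\"uller space.

We keep the first step and replace the others by one construction. An isomorphism of
fundamental groups gives two homeomorphisms of the circle, and we extend each of them to
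the disc by taking barycentres. No choice is made, so the resulting map of the bidisc is
equivariant under all of $\pi_1(S)$. It is the required diffeomorphism. Multiplying its
Beltrami coefficients by a parameter $t$ gives the required deformation. The properties
of barycentres that we use are proved below by calculus. For 3), a single character of
the affine group of $\F_p$ replaces the determination in \cite[\S2]{Cat3} of the full
automorphism group of a triangle curve.

The ingredients have earlier sources, and our contribution is the shorter route through
them. Lemma \ref{product} is the basic case of \cite[Theorem 3.4]{Cat2}, and its proof
follows Catanese's method of isotropic subspaces (\cite{Cat1}). The extension in
Lemma \ref{bary} is that of Douady and Earle (\cite{DE}), who applied it to
Teichm\"uller spaces of Fuchsian groups. We present it with Busemann functions, as in
\cite{BeCG}, and check its Jacobian by a classical sign change argument. Rescaling a
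Beltrami coefficient is a standard device (\cite{AB}). For rigid surfaces isogenous to a
product, an approach through Fuchsian groups and centralizers is due to Gonz\'alez-Diez
and Torres-Teigell (\cite{GT}).

The shape of the examples, a free action times a triangle curve, comes from \cite{Cat3},
and so does the appeal to \cite{HM}. Affine groups are a classical source of chiral maps
and hypermaps (cf.\ \cite{BJNS}). Rigid examples, obtained from other groups and also
without computing automorphism groups of curves, are given in \cite{BCG}.

\section{A chiral triangle curve}

Fix a prime $p\geq7$ and a generator $r$ of $\F_p^*$. Let $G$ be the group of the maps
$g(x)=\lambda x+\nu$ of $\F_p$ with $\lambda\neq0$, and call $\lambda=\lambda(g)$ the
\emph{multiplier} of $g$. Set
$$a(x)=rx,\qquad b(x)=rx+1,\qquad c=(ab)^{-1}.$$
Since $ba^{-1}$ is a nontrivial translation, $a$ and $b$ generate $G$. An element with
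multiplier $\neq1$ has a fixed point, so it has the same order as its multiplier. The
orders of $a,b,c$ are therefore $p-1$, $p-1$, $(p-1)/2$.

Suppose that $G$ acts faithfully on a curve, and that the stabilizer of a point $x$ has
order $m$. The \emph{rotation at} $x$ is the element of the stabilizer which acts on the
tangent line by $e^{2\pi i/m}$.

\begin{definition}
Let $C\to\PP^1$ be the $G$-covering, given by Riemann's existence theorem, which is
branched over $0,1,\infty$ and whose rotations over these points are the conjugates of
$a,b,c$ respectively.
\end{definition}

Hurwitz's formula gives $2g(C)-2=p(p-5)>0$.

\begin{proposition}\label{chiral}
A diffeomorphism $k$ of $C$ which normalizes $G$ preserves the orientation.
\end{proposition}

\begin{proof}
The translations form the only subgroup of order $p$ in $G$, and
$gtg^{-1}=t^{\lambda(g)}$ for every translation $t$. Hence all automorphisms of $G$
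preserve multipliers.

Let $a$ be the rotation at $x$. If $k$ reverses the orientation, then the rotation at
$k(x)$ is $ka^{-1}k^{-1}$, which has order $p-1$ and multiplier $r^{-1}$. But a rotation
of order $p-1$ is conjugate to $a$ or $b$, and so has multiplier $r\neq r^{-1}$.
\end{proof}

\section{Theorems, and proofs}

Let $\Delta$ be the unit disc. A \emph{surface group} is a discrete, cocompact,
torsion-free subgroup of $\Aut(\Delta)$. A \emph{fibration} is a holomorphic map with
connected fibres onto a smooth curve. We shall use the following classical facts, in
which $Y$ is a surface.

\begin{itemize}
\item[(A)] Holomorphic $1$-forms on $Y$ are closed. If $b_1(Y)$ is even, each
$v\in H^1(Y,\R)$ is the class of ${\rm Re}\,\omega_v$ for a unique holomorphic
$1$-form $\omega_v$ (\cite[IV.2]{BHPV}).
\item[(B)] (Castelnuovo--de Franchis) A space of holomorphic $1$-forms on $Y$ of
dimension $\geq2$, on which the wedge product vanishes, is pulled back under a
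fibration (\cite[IV.5]{BHPV}, \cite[\S1]{Cat1}).
\item[(C)] (Zeuthen--Segre) A fibration $Y\to D$ with general fibre $F$ satisfies
$e(Y)\geq e(D)e(F)$ (\cite[III.11]{BHPV}).
\item[(D)] Every automorphism of $\Delta^2$ is a product of two automorphisms of
$\Delta$, possibly composed with the exchange of the factors.
\item[(E)] If $\varphi:\Pi\to\Pi'$ is an isomorphism of surface groups, there is a
unique homeomorphism $\tau$ of $\partial\Delta$ with $\tau\pi=\varphi(\pi)\tau$ for all
$\pi\in\Pi$.
\end{itemize}
The map in (E) is the boundary map of the quasi-isometry defined by $\varphi$
(\cite[I.8.19, III.H.3.9]{BH}). It is unique because it must match attracting fixed
points, and these are dense.

We begin with three lemmas. In the first, $Y$ is a surface with an isomorphism
$\pi_1(Y)\cong\pi_1(C_1\times C_2)$. The product is aspherical, so up to homotopy it is
obtained from $Y$ by attaching cells of dimension $\geq3$. The resulting map
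$Y\to C_1\times C_2$ is thus bijective on $H^1$ and injective on $H^2$. Let
$V_i\subset H^1(Y,\R)$ be the pull-back of $H^1(C_i,\R)$, and let $u_i\in H^2(Y,\R)$ be
the pull-back of the orientation class of $C_i$. Then $b_1(Y)$ is even,
$\dim V_i=2g_i$, $V_i\cup V_i=\R u_i$ (cup product), and $u_1,u_2$ are linearly
independent.

\begin{lemma}\label{product}
There are fibrations $f_i:Y\to D_i$, with $g(D_i)\geq g_i$ and
$u_i\in f_i^*H^2(D_i,\R)$, such that $f=(f_1,f_2):Y\to D_1\times D_2$ is surjective. If
$e(Y)=e(C_1\times C_2)$, then $f$ is an isomorphism.
\end{lemma}

\begin{proof}
Suppose that $v\cup w=0$. Multiply the exact form
${\rm Re}\,\omega_v\wedge{\rm Re}\,\omega_w$ by $\bar\omega_v\wedge\bar\omega_w$ and
integrate. We get
$\int_Y\omega_v\wedge\omega_w\wedge\bar\omega_v\wedge\bar\omega_w=0$, so
$\omega_v\wedge\omega_w=0$.

Now take any $v,w\in V_i$. Since $\dim V_i>2$, there is $v'\neq0$ in $V_i$ with
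$v\cup v'=w\cup v'=0$. Both $\omega_v$ and $\omega_w$ are proportional to $\omega_{v'}$
wherever the latter is nonzero, so again $\omega_v\wedge\omega_w=0$. The forms
$\omega_v$, $v\in V_i$, span a complex space of dimension $\geq g_i$. By (B) there is a
fibration $f_i:Y\to D_i$ with $V_i\subset f_i^*H^1(D_i,\R)$. Hence $g(D_i)\geq g_i$ and
$u_i\in f_i^*H^2(D_i,\R)$.

If $f$ were not surjective, its image would be an irreducible curve. The second
cohomology of such a curve has dimension one, whereas $u_1,u_2$ are independent. So $f$
is surjective, of some degree $d\geq1$. A general fibre $F$ of $f_1$ has degree $d$ over
$D_2$. By (C) and Hurwitz's formula,
$$e(Y)\ \geq\ e(D_1)e(F)\ \geq\ d\,e(D_1)e(D_2)\ \geq\ d\,e(C_1)e(C_2)\ >\ 0.$$
If $e(Y)=e(C_1)e(C_2)$, then $d=1$ and $e(Y)=e(D_1\times D_2)$. Thus $f$ is a
composition of blow-ups, and there are none, since each would raise the Euler number.
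\end{proof}

\begin{lemma}\label{factors}
Let $\Gamma\subset\Aut(\Delta)\times\Aut(\Delta)$ be a subgroup which meets the two
factors in surface groups $\Pi_1,\Pi_2$. Then the unordered pair $\{\Pi_1,\Pi_2\}$ is
determined by the abstract group $\Gamma$.
\end{lemma}

\begin{proof}
Nontrivial elements of $\Aut(\Delta)$ have abelian centralizers, while the $\Pi_i$ are
not abelian. Hence the elements with nonabelian centralizer in $\Gamma$ are exactly those
lying in $\Pi_1$ or $\Pi_2$. A group is never the union of two proper subgroups, so
$\Pi_1$ and $\Pi_2$ are the maximal subgroups consisting of such elements.
\end{proof}

\begin{lemma}[Douady--Earle]\label{bary}
To each homeomorphism $\tau$ of $\partial\Delta$, of either orientation, one can attach a
local diffeomorphism $E(\tau):\Delta\to\Delta$ in such a way that
$$E(\beta\tau\alpha)=\beta E(\tau)\alpha\qquad\text{for all }\alpha,\beta\in\Aut(\Delta).$$
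\end{lemma}

\begin{proof}
Let $P(z,\zeta)=(1-|z|^2)/|z-\zeta|^2$ be the Poisson kernel. Put
$L_\xi=-\log P(\cdot,\xi)$ and
$$\Phi(z,w)=\int_{\partial\Delta}L_{\tau(\zeta)}(w)\,P(z,\zeta)\,|d\zeta|
\qquad(z,w\in\Delta).$$

\emph{Step I. The function $\Phi(z,\cdot)$ has a unique critical point $E(\tau)(z)$.}
We use the hyperbolic metric. In the upper half plane model with $\xi=\infty$, the
Busemann function $L_\xi$ is $-\log{\rm Im}\,w$ up to a constant. So its gradient has
length one. Its Hessian is positive semidefinite and vanishes only along the geodesic
through $\xi$. Its slope tends to $1$ along each geodesic ray not ending at $\xi$.

Since $\tau$ is injective, integration shows that $\Phi(z,\cdot)$ has positive definite
Hessian and tends to $+\infty$ along every ray. Its sublevel sets are closed, convex and
contain no ray, so they are compact. Hence it has exactly one critical point. By the
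implicit function theorem this point depends smoothly on $z$.

\emph{Step II. The formula holds.}
Indeed, $\alpha$ carries the measure $P(z,\zeta)|d\zeta|$ to $P(\alpha z,\zeta)|d\zeta|$,
and $L_{\beta\xi}(\beta w)-L_\xi(w)$ does not depend on $w$.

\emph{Step III. The derivative of $E(\tau)$ is invertible at each $z$.}
By Step II we may assume that $z=E(\tau)(z)=0$. Both $P(\cdot,\zeta)$ and $-L_\zeta$
have Euclidean gradient $2\zeta$ at $0$. So $\int\tau(\zeta)|d\zeta|=0$, and the mixed
second derivative of $\Phi$ at $(0,0)$ is the real bilinear form
$$(x,y)\longmapsto-4\int_{\partial\Delta}\langle x,\zeta\rangle\,
\langle y,\tau(\zeta)\rangle\,|d\zeta|\qquad(x,y\in\R^2).$$
By implicit differentiation it suffices to show that this form is nondegenerate.
Otherwise, for some $y\neq0$, the function $s(\zeta)=\langle y,\tau(\zeta)\rangle$
satisfies $\int s\ell\,|d\zeta|=0$ for every real affine function $\ell$. But $s$ has
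exactly two zeros on the circle, and opposite signs on the two arcs between them. If
$\ell$ is an equation of the line through these zeros, then $s\ell$ has constant sign
away from them, a contradiction.
\end{proof}

Now let $S=(C_1\times C_2)/G$ be any surface isogenous to a product. Write
$C_i=\Delta/\Pi_i$ and $S=\Delta^2/\Gamma$. Then $\Pi=\Pi_1\times\Pi_2$ is normal in
$\Gamma=\pi_1(S)$, with quotient $G$.

\begin{proposition}\label{diffeo}
Let $X$ be a surface with $e(X)=e(S)$, and let $\varphi:\Gamma\to\pi_1(X)$ be an
isomorphism. Then $X$ is isogenous to a product. For a suitable identification of its
universal cover with $\Delta^2$, the isomorphism $\varphi$ is induced by a diffeomorphism
$h:S\to X$ which lifts to a product $h_1\times h_2:\Delta^2\to\Delta^2$.
\end{proposition}

\begin{proof}
The Galois covering of $X$ corresponding to $\varphi(\Pi)$ has Euler number
$|G|e(X)=e(C_1\times C_2)$. By Lemma \ref{product} it is a product $D_1\times D_2$ of
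curves $D_i=\Delta/\Pi_i'$. Thus $X$ is isogenous to a product, $\pi_1(X)$ acts on
$\Delta^2$, and $\varphi(\Pi)=\Pi_1'\times\Pi_2'$. By Lemma \ref{factors}, applied to
$\Pi$ and $\varphi(\Pi)$, we can number the factors so that $\varphi(\Pi_i)=\Pi_i'$.

By (D), both fundamental groups act on $\partial\Delta\times\partial\Delta$. By (E), there
is a unique product of homeomorphisms $\tau=\tau_1\times\tau_2$ such that
$\tau\pi=\varphi(\pi)\tau$ for all $\pi\in\Pi$. An element $\gamma\in\Gamma$ exchanges
the two discs exactly when it conjugates $\Pi_1$ to $\Pi_2$, hence exactly when
$\varphi(\gamma)$ exchanges them. So $\varphi(\gamma)^{-1}\tau\gamma$ is again a product
of homeomorphisms. It has the property defining $\tau$, because $\Pi$ is normal.
Therefore $\tau\gamma=\varphi(\gamma)\tau$ for all $\gamma\in\Gamma$.

Write the $i$-th coordinates of $\gamma$ and $\varphi(\gamma)$ as $\alpha(z_j)$ and
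$\beta(z_j)$, with $\alpha,\beta\in\Aut(\Delta)$. We have shown that
$\tau_i\alpha=\beta\tau_j$. By Lemma \ref{bary}, the maps $h_i=E(\tau_i)$ satisfy
\begin{equation}\label{equiv}
h_i\alpha=\beta h_j .
\end{equation}
So $h_1\times h_2$ descends to a local diffeomorphism $h:S\to X$ inducing $\varphi$. It
is a covering because $S$ is compact, and it has one sheet because $\varphi$ is
surjective.
\end{proof}

The $h_i$ descend to diffeomorphisms $C_i\to D_i$. Put $\varepsilon_i=1$ if $h_i$
preserves the orientation, and $\varepsilon_i=-1$ otherwise. Let $K_1,K_2$ be the
pull-backs to $C_1\times C_2$ of the canonical classes of the factors. They are linearly
independent. Regarding $H^2(S,\R)$ as a subspace of $H^2(C_1\times C_2,\R)$, we have
\begin{equation}\label{signs}
\deg h=\varepsilon_1\varepsilon_2,\qquad K_S=K_1+K_2,\qquad
h^*K_X=\varepsilon_1K_1+\varepsilon_2K_2 .
\end{equation}
Since $S$ and $X$ are aspherical, every homeomorphism $S\to X$ is homotopic to such an
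$h$.

\begin{proposition}\label{deform}
If $\varepsilon_1=\varepsilon_2=1$, then $S$ and $X$ are fibres of a smooth holomorphic
family over a disc.
\end{proposition}

\begin{proof}
Let $\mu_i=\partial_{\bar z}h_i/\partial_zh_i$. The function $|\mu_i|$ is less than $1$
and is $\Pi_i$-invariant, so $|\mu_1|,|\mu_2|<\kappa$ for some $\kappa<1$. Let
$T=\{|t|<1/\kappa\}$. Give $T\times\Delta^2$ the almost complex structure whose
$(1,0)$-forms are spanned by
$$dt,\qquad\theta_i=dz_i+t\mu_i(z_i)\,d\bar z_i\quad(i=1,2).$$
It is integrable by the Newlander--Nirenberg theorem, because
$$d\theta_i=(\mu_i\,dt+t\,\partial_z\mu_i\,\theta_i)\wedge d\bar z_i$$
has no $(0,2)$-part. Differentiating \eqref{equiv} gives
$(\mu_i\circ\alpha)\,\overline{\alpha'}=\mu_j\,\alpha'$, that is,
$\gamma^*\theta_i=\alpha'\theta_j$. So the structure descends to $T\times S$, and the
projection to $T$ is holomorphic. The fibre over $0$ is $S$. For $t=1$ the form $dh_i$ is
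a multiple of $\theta_i$, so $h$ maps the fibre over $1$ biholomorphically onto $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts {\rm 1)} and {\rm 2)}]
Proposition \ref{diffeo} contains 1). It also shows that all members of
$M=M^{\rm top}_S$ are isogenous to a product, so that their canonical bundles are ample.
An orientation-preserving homeomorphism $S\to X$ is homotopic to a diffeomorphism $h$ of
degree $1$, whence $M=M^{\rm diff}_S$.

Call two members of $M$ \emph{equivalent} if some orientation-preserving diffeomorphism
matches their canonical classes. By DEF $\Rightarrow$ DIFF, each equivalence class is a
union of connected components of the moduli space. By \eqref{signs}, $\deg h=1$ implies
$h^*K_X=\pm K_S$. So the only classes are those of $S$ and $\bar S$. They may coincide,
and conjugation carries one to the other.

It remains to see that each class is irreducible. By \eqref{signs} and Proposition
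\ref{deform}, any two of its points lie in the image of a holomorphic map from a disc to
the moduli space. A disc is not a finite union of proper analytic subsets, so the two
points lie on a common irreducible component. If the class had two irreducible components,
this would fail for a general point of each.
\end{proof}

We turn to the examples. Let $G$ and $C_2=C$ be as in Section 2, and let $B$ be a curve
of genus $q\geq2$. As a smooth surface, $B$ is the double of a disc $R$ with $q$ holes.
The group $\pi_1(R)$ is free of rank $q$, so $R$ has a connected unramified $G$-covering.
Let $C_1\to B$ be its pull-back under the folding map $B\to R$. This map is a retraction,
so $C_1$ is connected.

\begin{definition}
Let $S_{p,q}=(C_1\times C_2)/G$, where $G$ acts diagonally.
\end{definition}

The action is free, being free on $C_1$, and $e(S_{p,q})=e(B)e(C_2)=2p(p-5)(q-1)$.

\begin{lemma}\label{auto}
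Every automorphism of $\Gamma=\pi_1(S_{p,q})$ preserves $\Pi_1$ and $\Pi_2$, and is
induced by a diffeomorphism $h$ of $S_{p,q}$ as above with $\varepsilon_2=1$.
\end{lemma}

\begin{proof}
As $G$ acts faithfully on each curve, $\Gamma$ meets the factors of
$\Aut(\Delta)\times\Aut(\Delta)$ exactly in $\Pi_1$ and $\Pi_2$. These groups are not
isomorphic, since $2g_1-2=2p(p-1)(q-1)>p(p-5)=2g_2-2$. By Lemma \ref{factors} each of
them is preserved. In the proof of Proposition \ref{diffeo} we can therefore take
$D_i=C_i$. By \eqref{equiv}, the diffeomorphism of $C_2$ induced by $h_2$ normalizes $G$,
and Proposition \ref{chiral} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part {\rm 3)}]
Let $S=S_{p,q}$. By Lemma \ref{auto} and \eqref{signs}, no diffeomorphism of $S$ takes
$K_S$ to $-K_S$. So $S$ and $\bar S$ are not equivalent, and there are two components.

Let $Z$ be one of them. By Proposition \ref{diffeo}, each $X\in Z$ is a quotient
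$(D_1\times D_2)/G$ with $D_i$ equivariantly diffeomorphic to $C_i$. Thus $D_1$ is an
unramified $G$-covering of a curve $B_X$ of genus $q$, and $D_2$ is one of the finitely
many $G$-coverings of $\PP^1$ branched over $0,1,\infty$. All holomorphic $1$-forms on
$X$ come from the fibration $X\to B_X$. So $B_X$ is the Albanese image of $X$, and
depends only on $X$.

Curves of genus $q$ with a level $3$ structure and a connected unramified $G$-covering
have a moduli space $H$, which is fine because $G$ has trivial centre. Each component of
$H$ is finite and surjective over the moduli space of curves $\mathcal M_q$
(cf.\ \cite[\S5]{DM}). For each choice of $D_2$ we get an algebraic family of surfaces
over $H$, and these finitely many families contain all members of $Z$. Hence, for one of
them, a component $H_0$ of $H$ maps dominantly to $Z$. The map $H_0\to\mathcal M_q$ is
constant on the fibres of $H_0\to Z$. As the characteristic is zero, we obtain finite
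extensions
$$\C(\mathcal M_q)\subset\C(Z)\subset\C(H_0).$$
For $q\geq24$ the variety $\mathcal M_q$ is of general type (\cite{HM}, \cite{EH}). So is
$Z$, since it has a generically finite dominant rational map to $\mathcal M_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Let $Y\to X$ be the covering corresponding to $\Pi$, and let $f_i:Y\to D_i$ be the
fibrations of Lemma \ref{product}. Let $\eta_i$ be the pull-back of a positive area form
on $D_i$. It is a semipositive $(1,1)$-form whose class is a multiple of $u_i$, and
$\int_Y\eta_1\wedge\eta_2>0$ because $f$ is surjective.

By Lemma \ref{auto}, an antiholomorphic automorphism of $X$ would lift to an
antiholomorphic automorphism $\sigma$ of $Y$ with $\sigma^*u_2=u_2$. The form
$\sigma^*\eta_2$ would be seminegative and cohomologous to $\eta_2$. This gives the
contradiction
\[0<\int_Y\eta_1\wedge\eta_2=\int_Y\eta_1\wedge\sigma^*\eta_2\leq0.\qedhere\]
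\end{proof}

\begin{remark}\label{four}
For $S=S_{p,q}$, orientations make no difference. The reflection of the double $B$ lifts
to a diffeomorphism of $C_1$ commuting with $G$, and so gives an orientation-reversing
diffeomorphism of $S$. The two components thus contain \emph{all} surfaces with the
fundamental group and the Euler number of $S$.

For a general $S$, forgetting the orientation can give four components, one for each pair
of signs $(\varepsilon_1,\varepsilon_2)$. Take $p=31$. Let $C_1$ and $C_2$ be connected
$G$-coverings of a curve of genus two, the first with three branch points of monodromy
$a^{10}$, the second with five of monodromy $a^6$. The nontrivial stabilizers have orders
$3$ and $5$, so $G$ acts freely on the product, and $g_1\neq g_2$. The proofs of
Proposition \ref{chiral} and Lemma \ref{auto} now apply to both factors. Hence every
diffeomorphism of the quotient fixes $K_1$ and $K_2$. Conjugating none, one or both of
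the curves gives four complex structures with canonical classes $\pm K_1\pm K_2$, no two
of which are deformation equivalent.
\end{remark}

\end{document}
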